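# THE DERIVED McKAY CORRESPONDENCE FOR SURFACES AND GLOBAL SECTIONS

Claude

*Autonomous unpublished manuscript*

A finite subgroup $G\subset SL_2(\mathbf C)$ determines a singular surface $\mathbf C^2/G$, and McKay [14] observed that the representations of $G$ reflect the geometry of its minimal resolution. Gonzalez-Sprinberg and Verdier [6] expressed this as an isomorphism of Grothendieck groups. Kapranov and Vasserot [12, Theorem 1.4] lifted the isomorphism to an equivalence
$$D^b(\mathrm{Coh}_G(X))\ \simeq\ D^b(\mathrm{Coh}(X/\!/G)),$$
where $X$ is any surface with a $G$-invariant symplectic form and $X/\!/G$ is the Hilbert quotient.

We know of three ways to prove their theorem. The original one uses a resolution of the diagonal from [15] and the case-by-case computation in [6] of the degrees of the tautological bundle $\mathcal E$ on the exceptional curves. Bridgeland, King and Reid [4] use spanning classes, Serre functors and the intersection theorem. The shortest of the three shows that $\mathcal E$ is a tilting bundle. There the vanishing of $H^1(\mathcal E^*)$ comes from duality on a crepant resolution of a rational singularity (Artin–Verdier [1], Esnault [5]; see [7, Proposition 2.7]). Generation comes from Van den Bergh's criterion [19, Proposition 3.2.7], which rests on ampleness of the determinant, generic sections and a Koszul complex. The endomorphism ring is given by Auslander's theorem [2].

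Our goal is a shorter and more elementary proof. We keep the outline of the tilting argument but replace both of its substantial steps. The theorem is reduced to one statement: *for affine $X$, a coherent sheaf $\mathcal G$ on $X/\!/G$ is generated by global sections if and only if $\mathrm{Ext}^1(\mathcal E,\mathcal G)=0$.* One implication holds because each point of the Hilbert scheme is a zero scheme of sections of $\mathcal E$. The other holds because the class $1/uv$ in the cohomology of the punctured plane is invariant under $SL_2$.

Besides standard sheaf cohomology, we need only the elimination of indeterminacy by blowing up points. The exceptional curves and the canonical class of $X/\!/G$ never appear. We do not assume that $X/\!/G$ is smooth, or even normal; smoothness is a corollary. Duality serves only to match our notation for the adjoint functor with that of [12]. The sources of the individual ideas are listed in 2.5.

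## § 1. The two functors.

**1.1.** Let $X$ be a smooth irreducible algebraic surface over $\mathbf C$ (such a surface is quasi-projective). Let $G$ be a group of order $m$ acting faithfully on $X$, with quotient map $\sigma:X\to X/G$. Denote by $U\subset X$ the open set of points with trivial stabilizer, and put $V=U/G$. Regarding a free orbit as a subscheme of length $m$ embeds $V$ in the Hilbert scheme $X^{[m]}$. The Hilbert quotient $Y=X/\!/G$ is the closure of $V$, with its reduced structure. It is an integral surface, and the Hilbert–Chow map $p:Y\to X/G$ is projective and is an isomorphism over $V$.

Let $\Sigma\subset Y\times X$ be the universal subscheme, with projections $q_1:\Sigma\to Y$ and $q_2:\Sigma\to X$. The map $q_1$ is finite and flat of degree $m$, and over $V$ it is the Galois covering $U\to V$. By flatness $U$ is schematically dense in $\Sigma$. Hence $pq_1=\sigma q_2$, and $q_2$ is proper and is an isomorphism over $U$.

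The tautological bundle is $\mathcal E=q_{1*}\mathcal O_\Sigma$. Its direct summand $\mathcal E^G$ has rank one and contains the nowhere vanishing section $1$, so $\mathcal E^G=\mathcal O_Y$.

**1.2.** For a coherent sheaf $\mathcal G$ on $Y$, let $q_1^!\mathcal G$ be the $\mathcal E$-module $\mathcal Hom(\mathcal E,\mathcal G)=\mathcal E^*\otimes\mathcal G$, regarded as an equivariant sheaf on $\Sigma$. The functor $q_1^!$ is exact and is right adjoint to the exact functor $(q_{1*}-)^G$. Therefore
$$\Phi:D^b(\mathrm{Coh}_G(X))\to D^b(\mathrm{Coh}(Y)),\qquad \Phi(\mathcal F)=(q_{1*}Lq_2^*\mathcal F)^G,$$
has the right adjoint
$$\Psi(\mathcal G)=Rq_{2*}\,q_1^!\mathcal G .$$
Both functors preserve bounded coherent complexes, because $X$ is smooth and $q_2$ is proper.

**Remark.** Let $p_1,p_2$ be the projections of $Y\times X$. The standard expression of $q_1^!$ through the embedding $\Sigma\subset Y\times X$ [8, III, §8] gives
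$$\Psi(\mathcal G)\simeq Rp_{2*}R\mathcal Hom(\mathcal O_\Sigma,p_1^*\mathcal G)\otimes K_X[2].$$
This is the formula of [12, 1.2] apart from the factor $K_X[2]$. An invariant symplectic form trivializes $K_X$ equivariantly. The shift is omitted in [12], but it is needed for adjointness even when $G=\{1\}$.

**1.3. Theorem** (Kapranov–Vasserot). *If $G$ preserves a symplectic form on $X$, then $\Phi$ and $\Psi$ are mutually inverse equivalences.*

The hypothesis will be used only in the following form:

$(*)$ *For every $x\in X$, the stabilizer $G_x$ acts trivially on $\Lambda^2T_xX$.*

Near a fixed point, an element $g\ne1$ is linear in suitable formal coordinates. By $(*)$ it has no eigenvalue $1$, so the fixed point is isolated. Thus $X-U$ is finite.

We must show that the adjunction maps $\mathcal F\to\Psi\Phi\mathcal F$ and $\Phi\Psi\mathcal G\to\mathcal G$ are isomorphisms. They commute with restriction over open subsets of $X/G$. So from now on we assume that $X=\mathrm{Spec}\,A$ is affine. Then $\Psi(\mathcal G)=R\Gamma(Y,\mathcal E^*\otimes\mathcal G)$, with $A$ and $G$ acting through $\mathcal E$, and the following facts hold.

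(a) The bundle $\mathcal E$ is generated by the global sections given by elements of $A$, because $\Sigma$ is closed in $Y\times X$.

(b) Sections over $U$ of a vector bundle on $X$ extend uniquely to $X$ (Hartogs). In particular $\Gamma(V,\mathcal O)=A^G$, so every regular function on $V$ extends to $Y$.

(c) Coherent sheaves on $Y$ have no cohomology in degrees $\ge2$, because $Y$ is projective over an affine variety with fibers of dimension $\le1$ [9, III.11.2]. Hence the vanishing of $H^1$ passes from a coherent sheaf to its quotients.

**1.4. Proposition.** *A coherent sheaf $\mathcal G$ on $Y$ is generated by global sections if and only if $H^1(Y,\mathcal E^*\otimes\mathcal G)=0$.*

The proposition is proved in §2. We first deduce the theorem from it.

*Proof of Theorem 1.3.* Let $\mathcal F$ be an equivariant vector bundle on $X$. It is a quotient of $\rho\otimes\mathcal O_X$ for some finite-dimensional representation $\rho$. So $\Phi\mathcal F$ is a vector bundle and a quotient of $\rho\otimes\mathcal E$, and by (a) it is generated by global sections. By the proposition and (c), $\Psi\Phi\mathcal F$ is concentrated in degree $0$.

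Over $U$ the map $\mathcal F\to\Psi\Phi\mathcal F$ is an isomorphism, since there $\Phi$ is Galois descent along $U\to V$. Consider the maps
$$\Gamma(X,\mathcal F)\longrightarrow\Gamma(Y,\mathcal E^*\otimes\Phi\mathcal F)\longrightarrow\Gamma(V,\mathcal E^*\otimes\Phi\mathcal F)=\Gamma(U,\mathcal F).$$
The second is injective because $Y$ is integral, and the composition is bijective by (b). So the first is bijective, that is, $\mathcal F\simeq\Psi\Phi\mathcal F$. Every equivariant coherent sheaf has a finite resolution by equivariant bundles. Hence $\mathrm{Id}\to\Psi\Phi$ is an isomorphism.

It follows that the cone $\mathcal C$ of $\Phi\Psi\mathcal G\to\mathcal G$ satisfies $\Psi\mathcal C=0$. By (c), the spectral sequence
$$H^i(Y,\mathcal E^*\otimes\mathcal H^j(\mathcal C))\ \Rightarrow\ H^{i+j}(\Psi\mathcal C)$$
has only two columns, so all its terms vanish. The vanishing for $i=1$ shows that $\mathcal H^j(\mathcal C)$ is generated by global sections. The vanishing for $i=0$ shows that it has no nonzero sections, since $\mathcal O_Y$ is a summand of $\mathcal E^*$. Thus $\mathcal C=0$. ∎

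**Corollary.** *The surface $Y$ is smooth.*

*Proof.* The structure sheaf of a closed point of $Y$ is the image under $\Phi$ of a bounded complex of equivariant bundles. So it has a finite locally free resolution, and Serre's criterion for regularity applies. ∎

## § 2. Global sections on the Hilbert quotient.

Throughout this section $X=\mathrm{Spec}\,A$ and $(*)$ holds. We prove Proposition 1.4, starting with the "if" part.

**2.1. Lemma.** *If $\mathcal G$ is coherent and $H^1(Y,\mathcal E^*\otimes\mathcal G)=0$, then $\mathcal G$ is generated by global sections.*

*Proof.* Let $y\in Y$ be the closed point corresponding to a subscheme $\xi\subset X$, and let $a_1,\dots,a_n\in A$ generate the ideal of $\xi$. View the $a_i$ as sections of $\mathcal E$, and let $W\ni y$ be their common zero scheme. Then $\Sigma\times_YW\subset W\times\xi$. Both sides are finite and flat of degree $m$ over $W$, so they are equal. By the universal property of the Hilbert scheme, $W$ is the reduced point $y$. In other words, the map
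$$(a_1,\dots,a_n):(\mathcal E^*)^{\oplus n}\to\mathcal O_Y$$
has image the ideal sheaf $\mathbf m_y$.

Consequently $\mathbf m_y\mathcal G$ is a quotient of $(\mathcal E^*\otimes\mathcal G)^{\oplus n}$, and $H^1(Y,\mathbf m_y\mathcal G)=0$ by 1.3(c). So $\Gamma(Y,\mathcal G)\to\mathcal G/\mathbf m_y\mathcal G$ is surjective for every $y$, and Nakayama's lemma applies. ∎

**2.2.** Let $\mathcal N$ be the integral closure of $\mathcal O_Y$ in the function field $\mathbf C(Y)=\mathbf C(X)^G$. It is a coherent sheaf, and $\mathcal O_Y\subset\mathcal N\subset j_*\mathcal O_V$, where $j:V\to Y$ is the inclusion.

We recall two textbook facts about a smooth surface $X$. First, if $\Sigma\to X$ is proper and is an isomorphism outside finitely many points of $X$, then some composition $Z\to X$ of blow-ups of points factors through $\Sigma$ (see [16], or [3, Theorem II.7] for the projective case). Second, blowing up a point does not change $H^1(\mathcal O)$ [9, V.3.4].

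**Lemma.** $H^1(Y,\mathcal N)=0$.

*Proof.* Choose such a $Z$ for the map $q_2$, and let $f$ be the composition $Z\to\Sigma\to Y$. The Leray spectral sequence gives
$$H^1(Y,f_*\mathcal O_Z)\subset H^1(Z,\mathcal O_Z)=H^1(X,\mathcal O_X)=0.$$
Since $f$ is proper and $Z$ is normal, $f_*\mathcal O_Z$ is the integral closure of $\mathcal O_Y$ in $\mathbf C(X)$. So $G$ acts on this sheaf, and $\mathcal N$ is the direct summand of invariants. ∎

**2.3. Lemma.** *Every nonzero $G$-stable $A$-submodule $L\subset H^1(U,\mathcal O_U)$ contains a nonzero $G$-invariant element.*

*Proof.* As $X$ is affine,
$$H^1(U,\mathcal O_U)=\bigoplus_{x\in X-U}H^2_x(\mathcal O_X).$$
If $u,v$ are local coordinates at $x$, the summand $H^2_x(\mathcal O_X)$ has the basis $u^{-a}v^{-b}$, $a,b\ge1$. Each of its elements is killed by a power of $\mathbf m_x$. Those killed by $\mathbf m_x$ form the line spanned by $s_x=1/uv$. This line is canonically $\mathrm{Ext}^2(\mathcal O_X/\mathbf m_x,\mathcal O_X)=\Lambda^2T_xX$, so $G_x$ fixes $s_x$ by $(*)$.

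A nonzero element of $L$ generates an $A$-module of finite length, which contains a simple submodule. Hence $L$ contains some $s_x$. The element $\sum_{g\in G/G_x}g\,s_x\in L$ is invariant. It is nonzero because its terms lie in different summands. ∎

**2.4.** *End of the proof of Proposition 1.4.* Put
$$M=\mathrm{Ext}^1(\mathcal E,\mathcal N)=H^1(Y,\mathcal E^*\otimes\mathcal N).$$
This is an $A$-module with a compatible $G$-action, and $M^G=H^1(Y,\mathcal N)=0$ by Lemma 2.2. We claim that $M=0$.

Over $V$ we have $\mathcal N=\mathcal O_V$, and the trace form of the étale covering $U\to V$ identifies $\mathcal E^*$ with $\sigma_*\mathcal O_U$. So restriction to $V$ is an equivariant $A$-linear map $M\to H^1(U,\mathcal O_U)$. Taking invariants is exact, so its image has no nonzero invariants. By Lemma 2.3 the map is zero. This means that every extension
$$0\to\mathcal N\to\mathcal B\to\mathcal E\to0$$
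splits over $V$.

A retraction over $V$ is the same as a map $r:\mathcal B\to j_*\mathcal O_V$ extending the inclusion of $\mathcal N$. Since $H^1(Y,\mathcal N)=0$, the global sections that generate $\mathcal E$ lift to $\mathcal B$. Thus $\mathcal B$ is generated by $\mathcal N$ together with its own global sections. The map $r$ sends those sections to regular functions on $V$, and these are regular on $Y$ by 1.3(b). Therefore $r(\mathcal B)\subset\mathcal N$, and the extension splits over $Y$. This proves the claim.

By Lemma 2.1, $\mathcal N$ is now generated by global sections. These are regular functions on $V$, so 1.3(b) gives $\mathcal N=\mathcal O_Y$. Hence $H^1(Y,\mathcal E^*)=M=0$. Finally, if $\mathcal G$ is generated by global sections, then $\mathcal E^*\otimes\mathcal G$ is a quotient of a finite sum of copies of $\mathcal E^*$, and its $H^1$ vanishes by 1.3(c). ∎

**2.5. Remarks.** (1) Proposition 1.4 is not new as a statement. On a resolution it follows from [19, §3.2] and the vanishing theorem of [1], [5]; compare also [17, §1]. There it is a consequence of the generation criterion, whereas here it is proved directly and yields generation.

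(2) Lemma 2.1 is an argument of Castelnuovo–Mumford type. Describing a point as a zero scheme of tautological sections is the first step in Kapranov's resolution of the diagonal of a Grassmannian [11]. The fibers of $p$ have dimension at most one, so no further step is needed.

(3) Lemma 2.2 is the usual direct summand proof that quotient singularities are rational (cf. [13, §5.1]). Lemma 2.3 is a form of Watanabe's theorem [20] that $A^G$ is Gorenstein. The splitting argument of 2.4 is an elementary counterpart of the comparison between $\mathrm{Ext}^1$ on a resolution and on the singularity in the theory of special modules; see Wunram [21] and Uehara [18, §3.1].

(4) The use of Hartogs' theorem in 1.4 comes from [12, 1.5], and the cone and spectral sequence arguments are standard [4, §2.3], [19, §3]. Smoothness of $Y$ was known from [10], and is also deduced by categorical methods in [4]. Normality of the blow-up of a reflexive module on a rational surface singularity is proved in [7].
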